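\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sing}{sing}

\begin{document}
\title{On the $L^2$--Dolbeault complex of algebraic varieties\\ with arbitrary singularities}
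\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a complex projective variety with arbitrary singularities, carrying the metric induced by an embedding, and let $r$ measure the distance to the singular set. We construct, in all bidegrees, a parametrix for the maximal Dolbeault complex on the regular part of $V$ which loses only a power of $|\log r|$. We deduce that the Dolbeault Laplacians are discrete, with trace class heat operators, for an open dense set of weights $r^c$ that includes all small $c>0$. We also show that the local $L^2$--Dolbeault cohomology with logarithmic growth is coherent. Discreteness for $c=0$ is not settled.
\end{abstract}
\tableofcontents

\section{Introduction}

The analytic theory of compact complex manifolds begins with the fact that the Dolbeault Laplacians have discrete spectrum. Since the work of Cheeger \cite{Che} and of Cheeger, Goresky and MacPherson \cite{CGM} one has tried to extend this theory to singular projective varieties, using square integrable forms on the regular part.

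The induced metrics are in general far from conical, and for $\db$ there are two further obstacles. A variety is bi-Lipschitz trivial along suitable strata \cite{Mos}, but such trivializations do not respect $\db$. Moreover, the minimal and maximal extensions of $\db$ differ already on curves \cite{BPS}, so estimates for compactly supported forms cannot suffice.

For isolated singularities in dimension $n$, Grieser and Lesch \cite{GL} used an estimate of Pardon and Stern \cite{PS2} to prove discreteness of the de Rham and Dolbeault Laplacians outside the degrees $n,n\pm1$. That case has since been studied in depth. For non-isolated singularities, as far as we know, even finite dimensionality of the $L^2$--Dolbeault cohomology is known only in special bidegrees. In general one could solve $\db v=u$ only for $u$ vanishing to high order along the singular set \cite{FOV2}. Here we treat all singularities and all bidegrees.

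Let $V\subset\CP^N$ be an algebraic variety of pure dimension $n$, and give $M=V\setminus\sing V$ the metric induced by a Hermitian metric on $\CP^N$. Let $r\le 1/2$ be the pointwise norm of a tuple of homogeneous polynomials of equal degree whose common zero set in $V$ is $\sing V$. For $c\in\R$ put
$$L^{p,q}_c=\{u\mid r^cu\in L^2(\Lambda^{p,q}M)\}.$$
In these Hilbert spaces $\db$ has a maximal extension, defined in the sense of distributions, and a minimal one, the closure from compactly supported forms.

\begin{theorem}\label{main}
There is an open dense set $\Sigma\subset\R$, containing an interval $(a,a+\eps_a)$ for every rational $a$, with the following property. For $c\in\Sigma$ and all $p,q$ the operator
$$\db_{\max}\db_{\max}^*+\db_{\max}^*\db_{\max}\quad\text{in }L^{p,q}_c$$
is discrete, and it has at most $C\lambda^C$ eigenvalues below $\lambda\ge1$. The same holds for the Laplacian of $\db_{\min}$ in $L^{p,q}_{-c}$. In particular, these complexes have closed range and finite dimensional cohomology, and their heat operators are of trace class.
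\end{theorem}

This follows from a more precise statement.

\begin{theorem}\label{param}
Let $a\in\Q$ and $0\le p\le n$.
\begin{enumerate}
\item There are $\eps>0$, $K\ge0$ and bounded operators
$H,T:L^{p,\bullet}_{a+\eps}\to|\log r|^KL^{p,\bullet}_a$
of degrees $-1$ and $0$ such that
$$u=Tu+\db Hu+H\db u\qquad\text{whenever }u,\db u\in L^{p,\bullet}_{a+\eps}.$$
\item Consider the complex of sheaves on $V$ consisting of the forms $u$ such that $u$ and $\db u$ lie locally in $|\log r|^kL^{p,\bullet}_a$ for some $k$. Its cohomology sheaves are coherent.
\end{enumerate}
\end{theorem}

For the unweighted spaces we obtain:

\begin{cor}\label{unw}
There is $K$ such that every $\db$--closed $u\in L^2(\Lambda^{p,q}M)$ in a closed subspace of finite codimension has a primitive $v$ with
$\||\log r|^{-K}v\|\le C\|u\|$.
Also, for every $\eps>0$, the closed forms in $r^\eps L^2$ satisfying finitely many linear conditions have primitives in $L^2$.
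\end{cor}

We do not prove that the logarithm can be removed, that is, that Theorem \ref{main} holds for $c=0$. The remark at the end of Section 3 shows where it enters.

The proof is an induction on $N$, carried out for families. After blowing up a point and making the metric cylindrical there, one sees locally a family of varieties in $\C^{N-1}$. By induction its Dolbeault complex is equivalent to a finite complex of holomorphic vector bundles. We glue these complexes and then return to the original metric, which amounts to a d\'ecalage in the sense of Deligne \cite{Del} (cf.\ the functor $\eta$ of \cite{BO}). To see that the process of blowing up ends, we use balls over a spherically complete valued field. This device is borrowed from Halupczok's approach to stratifications \cite{Hal}.

Section 2 recalls earlier results and sets up the framework. Section 3 contains the blow-down step. In Section 4 we carry out the induction and prove the results stated above.

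\section{The Dolbeault complex in families}

The following results are closest to ours. They concern unweighted spaces, except for the last one.
\begin{enumerate}
\item \emph{Curves.} The closed extensions of $\db$ were determined by Br\"uning, Peyerimhoff and Schr\"oder \cite{BPS}.
\item \emph{Isolated singularities.} Besides \cite{PS2,GL}, there are finiteness theorems of Forn\ae ss, \O vrelid and Vassiliadou \cite{FOV1} and compactness theorems of \O vrelid and Ruppenthal \cite{OR}. Descriptions of the cohomology on a resolution were given in \cite{OV2,Rup}.
\item \emph{Arbitrary singularities, special bidegrees.} Pardon and Stern \cite{PS1} computed the cohomology of $\db_{\max}$ on $(n,q)$--forms and of $\db_{\min}$ on $(0,q)$--forms. \O vrelid and Vassiliadou \cite{OV1} proved finiteness in bidegree $(p,1)$. Discreteness is known on functions, for the Friedrichs extension \cite{LT,Bei2}, and on $(n,0)$--forms \cite{Bei1}.
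\item \emph{Arbitrary singularities, all bidegrees.} On Stein spaces $\db$ can be solved semiglobally with the loss of a large power of $r$ \cite{FOV2}.
\end{enumerate}
None of these results is used below.

We now fix the framework. Let $B$ be a polydisc about $0\in\C^l$, $l\ge0$, with coordinates $s$. It will be shrunk without mention. Put
$$B^*=\{s_1\cdots s_l\ne0\},\qquad\gamma=\sum|ds_i/s_i|^2,\qquad Z=\C^N_x\times B,\qquad g=|dx|^2+\gamma,$$
and let $\Lambda$ be the exterior algebra on the $d\bar s_i/\bar s_i$. We write $\br y=e+|y|^{-1}$, and $\br s$ stands for $\br{s_1\cdots s_l}$. For $\kappa=(\eps,K)$ with $\eps,K\ge0$ put $\br y^\kappa=\br y^\eps\log^K\br y$.

\begin{dfn}\label{fam}
A \emph{family} over $B$ consists of a number $a\in\Q$, tuples $f,\delta$ and a matrix $\mu$ of polynomials in $x$ with coefficients in $\cO(B)[1/s_1\cdots s_l]$. We require that $f$ defines a subspace $M$ of $\{\delta\ne0\}\subset\C^N\times B^*$ which is smooth over $B^*$ of pure relative dimension $n$ (or empty), and that $\mu$ has constant rank on $M$. The bundle $E=\ker\mu$ carries the Euclidean metric.
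\end{dfn}

We use three complexes, each with the total operator $\db$ in $(x,s)$ as differential.
\begin{itemize}
\item $\cL$ consists of the $(0,\bullet)$--forms on $M$ with values in $\Omega^n_{M/B}\otimes E$. For these $|u|^2_g$ is a density on the fibres. Over $b\in B^*$ and on an open set $W\subset Z$ we use the norms
$$\|u\|_\kappa^2=\int_{M_b\cap W}|u|_g^2\,|\delta|^{2a}\br\delta^{-2\kappa}.$$
\item $\cE$ consists of the $(0,\bullet)$--forms on $\C^N\times B^*$ which are smooth in $x$, with the $C^j$ norms on the fibres (for every $\kappa$).
\item $\cH\subset\cE$ consists of the forms which are holomorphic in $x$ and contain no $d\bar x_i$.
\end{itemize}
We also tensor $\cE$ and $\cH$ with finite complexes of free $\cO_Z$--modules, and form sums and cones. The value of a form over $b$ keeps its $d\bar s$ components, so these values form a $\Lambda$--module. A sequence of values over points $b_\nu\to b\in B^*$ is said to \emph{converge} if it is bounded for some $\kappa=(0,K)$ and converges in $L^2_{\rm loc}$ in local product coordinates.

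\begin{dfn}\label{op}
An \emph{operator} from forms on $W$ to forms on $W'$ is a family $P$ of $\Lambda$--linear maps $P_b$, $b\in B^*$, which preserves convergence and satisfies the following. There is $C$ such that for each $\kappa=(\eps,K)$ with $\eps\ge0$ small there is $\kappa'=(C\eps,K')$ with
\begin{equation}\label{bound}
\|P_bu\|_{\kappa'}\le{\rm const}\,\br s^{\kappa'}\|u\|_\kappa .
\end{equation}
For $\cE$ a loss of derivatives is allowed, with $\kappa'$ independent of their number. An operator with values in $\cL$ is \emph{improving} if the left side of \eqref{bound} can be replaced by $\|P_bu\|_{(0,K_0)}$ with $K_0$ independent of $\kappa$.
\end{dfn}

Let $S$ be any complex manifold with a holomorphic map $S\to B^*$, not necessarily dominant. The family pulls back to $S$, and an operator extends to forms over $S$ by linearity over $\Lambda^{0,\bullet}S$.

\begin{lemma}\label{stretch}
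Let $\gamma_S$ be any Hermitian metric on $S$ dominating the pull-back of $\gamma$. Then the extended operator satisfies \eqref{bound} for the metric $|dx|^2+\gamma_S$, uniformly in $\gamma_S$.
\end{lemma}

\begin{proof}
This metric is comparable to the sum of $\gamma_S$ and the pull-back of $g$. The norm dual to a sum of metrics is a quotient norm. So the pointwise norm of $u$ is comparable to the infimum of $\sum|\beta_I|_{\gamma_S}|u_I|_g$ over all decompositions $u=\sum\beta_I\wedge u_I$, where $(\beta_I)$ is an orthonormal basis of $\Lambda^{0,\bullet}S$ and the $u_I$ are pulled back. Now $Pu=\sum\pm\beta_I\wedge Pu_I$.
\end{proof}

Brackets denote graded commutators. \emph{An identity $[\db,P]=P'$ is always understood to hold over every $S\to B^*$}, in the sense of distributions, for all $u$ such that the fibre norms of $u$ and $\db u$ are locally square integrable on $S$.

A chain map $\iota$ is an \emph{equivalence at $z\in Z$} if every neighbourhood $W$ of $z$ contains a neighbourhood $W'$ such that there are operators $\pi,h,h'$ from $W$ to $W'$ with
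\begin{equation}\label{equiv}
[\db,\pi]=0,\qquad1-\iota\pi=[\db,h],\qquad1-\pi\iota=[\db,h'],
\end{equation}
where all components with values in $\cL$ are improving. By the usual formulas this is the same as having such local contractions of the cone of $\iota$. The notion is stable under compositions, homotopies, cones and direct summands.

For each of our complexes $\mathcal C$ let $\mathcal C_{\log}$ be the following complex of sheaves on $Z$. Its sections are the forms $u$ such that $u$ and $\db u$ depend continuously on $b\in B^*$ and, locally on $Z$, have norms $\|\cdot\|_{(0,K)}=O(\log^K\br s)$ for some $K$. Operators preserve such forms. By local mollification, pull-back of such forms to $S$ commutes with $\db$, and the Leibniz rule holds for their products with forms in $\cE$.

\begin{lemma}\label{dolb}
\begin{enumerate}
\item The inclusions of $\cH$ into $\cE$ and into the complex of fibrewise $L^2$ forms on $\C^N\times B^*$ are equivalences at every point.
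\item $\cE_{\log}$ and $\cH_{\log}$ are resolutions of $\cO_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. There is an operator $h^0$ of degree $-1$, from a ball in $\C^N$ to a smaller one, such that $1-[\db,h^0]$ takes values in holomorphic functions. It is the Bochner--Martinelli convolution of a cut-off of the form, plus a smoothing operator (see \cite{Ran}). It acts in $x$ only, so it anticommutes with $\db$ in the base.

2. This is the lemma of Harris and Phong \cite{HP}; we recall the argument. Let $\mathcal A$ be the complex of continuous forms with continuous $\db$, both of logarithmic growth. If $\chi$ is a cut-off near $0\in\C$, then $\partial_{\bar w}(\chi/\pi w)=\delta_0-\varphi$ with $\varphi\in C_0^\infty$. So convolution with $\chi/\pi w$ is a homotopy from the identity to a smoothing operator in $w$. Using it for each $x_i$ shows that $\cE_{\log}\subset\mathcal A$ is a quasi-isomorphism.

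Forms in $\mathcal A$ extend across $s_i=0$ as currents, compatibly with $\db$. The Cauchy transform in $s_i$ preserves $\mathcal A$, because
$$\int_{|w|<1}\frac{\log^K\br w}{|w|\,|s_i-w|}\,d^2w\le C\log^{K+1}\br{s_i}.$$
Applying it to one variable after the other gives a homotopy from $\mathcal A$ onto $\cO_Z$. For $\cH_{\log}$ use part 1.
\end{proof}

\begin{dfn}
A \emph{model} of $\cL$ at $z$ is a finite complex $F$ of free $\cO_Z$--modules of finite rank near $z$, together with a chain map $F\to\cL_{\log}$, such that the induced map $\cH\otimes F\to\cL$ is an equivalence at all points near $z$.
\end{dfn}

By Lemma \ref{dolb} we may replace $\cH$ by $\cE$ here. Models pull back under holomorphic maps $B'\to B$ which send $B'^*$ to $B^*$. They are preserved by holomorphic changes of the coordinates $x$ depending on $s\in B$.

\begin{lemma}\label{intr}
A model $F\to\cL_{\log}$ is a quasi-isomorphism. If a model exists, then every quasi-isomorphism from a finite free complex to $\cL_{\log}$ is a model. If a direct sum of two complexes has a model, so has each summand.
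\end{lemma}

\begin{proof}
The first claim follows from \eqref{equiv} and Lemma \ref{dolb}. Two finite free resolutions are locally homotopy equivalent, compatibly with the maps to $\cL_{\log}$ up to a homotopy. All these maps define operators, which gives the second claim. If a sum has a model, then the sheaves of both summands have coherent cohomology. So they have finite free resolutions locally, and the sum of these is a model.
\end{proof}

Models will exist only after modifications of the base. To keep track of these, let $\Gamma$ be a divisible ordered abelian group, and consider the fields of Hahn series
$$\FF=\R((\tau^\Gamma)),\qquad\KK=\C((\tau^\Gamma)).$$
An element is \emph{finite}, resp.\ \emph{infinitesimal}, if its valuation is $\ge0$, resp.\ $>0$. We write $y\ll y'$ if $y/y'$ is infinitesimal. A \emph{ball} is a set $D(p,R)=\{x\in\KK^N\mid x-p\ll R\}$ with $R\neq 0$. We use two facts.
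\begin{itemize}
\item $\KK$ is algebraically closed and spherically complete, so every chain of balls has a common point.
\item Convergent power series can be evaluated at infinitesimals. This makes $\FF$ an elementary extension of the real field with restricted analytic functions \cite{DMM}. Thus first order statements about globally subanalytic sets hold over $\FF$.
\end{itemize}

A \emph{chart} is a tuple $\mathbf s$ of infinitesimals such that the evaluation $\C\{s\}\to\KK$ is injective. We regard $\C\{s\}$ as a subring of $\KK$, and as the ring of germs on a polydisc $B$.

\begin{lemma}\label{chart}
Given finitely many elements of $\KK^\times$, there is a chart in which each of them is a Laurent monomial times a unit, with non-negative exponents if the element is finite.
\end{lemma}

\begin{proof}
Taking inverses or subtracting constant terms, we may assume that the elements are infinitesimal and non-zero. Write them as convergent series in $l$ infinitesimals, with $l$ minimal. If these satisfy an analytic relation, resolve the hypersurface it defines \cite{Hir}. Our point lifts to the resolution, since properness and surjectivity transfer to $\FF$. Local coordinates there contradict the minimality of $l$. So we have a chart. Now make the product of the series a normal crossing by a proper modification, and lift the point again. The new coordinates form a chart, again by minimality.
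\end{proof}

Including the coordinates of given charts among the elements, we obtain common \emph{refinements}. A refinement is a map $B'\to B$ with $B'^*\to B^*$.

A \emph{datum} in $\KK^N$ is a tuple $(a,f,\delta,\mu)$ as in Definition \ref{fam}, with coefficients in $\KK$. Smoothness and the rank condition are expressed by finitely many polynomial identities. So a datum defines a family over every sufficiently fine chart. We call the datum \emph{good at} $x_0\in\C^N$ if, for some chart, this family has a model at $(x_0,0)$. The same then holds for all finer charts.

A ball $D(p,R)$ is \emph{good} if the datum obtained by substituting $p+Rx$ for $x$ is good at $0$. This depends only on the ball, since another choice of $p,R$ changes $x$ by an affine map which is holomorphic on a chart.

\begin{lemma}\label{smooth}
If $\delta(p)\ne0$, there is $R_0\ne0$ such that $D(p,R)$ is good whenever $R/R_0$ is finite.
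\end{lemma}

\begin{proof}
If $f_j(p)\ne0$ and $R$ is small, then $f_j(p+Rx)/f_j(p)$ has finite coefficients, so the family is empty near the origin. Let $p\in M$. After a linear change of coordinates over the valuation ring, $M$ is defined near $p$ by equations which, after rescaling, read $x_i+O(|x|^2)=0$ for $i>n$ and have finite coefficients. Similarly, $E$ has a rational frame near $p$ whose value at $p$ is a basis of the lattice of finite vectors in $E_p$.

So on a suitable chart $M$ extends across $s=0$ as a holomorphic family of graphs, and $E$ extends as a subbundle. Moreover $|\delta|$ and $|\delta|^a$ are comparable to moduli of monomials in $s$. Straightening the graphs and multiplying by a monomial, we identify $\cL$ with a sum of copies of the $L^2$ complex of $\C^n\times B$. By Lemma \ref{dolb} and division by the $x_i$, a sum of Koszul complexes of $x_{n+1},\dots,x_N$ is a model.
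\end{proof}

Let $\eta\in\cO(B)$ be zero, or a non-constant monomial times a unit. We define a family of annuli
$$A=\{(\zeta,\zeta',s)\mid\zeta\zeta'=\eta(s)\}\ \text{ if }\eta\ne0,\qquad A=\C_\zeta\times B\ \text{ if }\eta=0,$$
and put $A^*=\{\zeta\ne0,\ s\in B^*\}$.

\begin{lemma}\label{ann}
Let $\Gamma'=\Gamma\oplus\Q\vartheta$ carry an order extending that of $\Gamma$, let $\KK'$ be its Hahn field, and put $t=\tau^\vartheta$. Suppose $t\ll R$ for some $R\in\FF$. Let $c\in\KK[t]^k$, and let $c=\sigma(\mathbf s')$ for a chart $B'$ in $\KK'$ and a tuple $\sigma$ in $\cO(B')[1/s'_1\cdots s'_{l'}]$.

Then there are an integer $m\geq 1$ and $0\le R'\ll t\ll R_0$ in $\FF$ with the following property. For each $R\in\FF$ with $t\ll R$ and $0<R\le R_0$ there are a chart $B$ in $\KK$ and a holomorphic germ $\psi:(A,0)\to(B',0)$, where $\eta=(R'/R)^{1/m}$, such that
$$\sigma\circ\psi=c(R\zeta^m).$$
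The components of $\psi$ are units times Laurent monomials in $\zeta,s$. We can take $R'\ne0$ unless $t\ll y$ for all $y\in\KK^\times$.
\end{lemma}

\begin{proof}
Call $yt^j$, with $y\in\KK$ and $j\in\Q$, a term. Choose a positive infinitesimal term $e>\max|\mathbf s'_i|$. The set
$$\{s'\mid\sigma(s')=c,\ 0<|s'_i|<e\}$$
is non-empty, and it is subanalytic with parameters in $\FF\cup\{t\}$. By definable choice it contains a point whose real coordinates are values of globally subanalytic functions of these parameters.

By the preparation theorem \cite{Par,LR}, each non-zero such value has the form $y|t-\theta|^jU$ with $y,\theta\in\FF$ and $j\in\Q$. Here $U$ is the value of a nowhere vanishing analytic function, defined near a compact set, at finitely many bounded quantities of the form $y'|t-\theta|^{j'}$. Since $\vartheta\notin\Gamma$, one of $t/\theta$ and $\theta/t$ is infinitesimal. Hence every coordinate $s_i'$ of our point is an infinitesimal term times a unit, the unit being a convergent series in finitely many infinitesimal terms.

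Let $m$ be a common denominator of the exponents that occur. Choose $R',R_0$ so close to $t$ that $yR_0^j$ is finite for the infinitesimal terms with $j>0$, and $yR'^j$ is finite for those with $j<0$. The latter do not occur if $t\ll y$ for all $y\in\KK^\times$. Put $\zeta=(t/R)^{1/m}$ and $\zeta'=(R'/t)^{1/m}$. Every infinitesimal term is now a finite element of $\KK$ times a power of $\zeta$ or $\zeta'$. Lemma \ref{chart} gives $B$ and $\psi$, and the required identity holds at the point $(\zeta,\zeta',\mathbf s)$.

It therefore holds on $A$. Indeed, a germ on $A$ is a series $\sum a_j(s)\zeta^j+\sum a_{-j}(s)\zeta'^j$, and at our point its summands have supports in distinct cosets of $\Gamma$. So evaluation is injective.
\end{proof}

\section{Blowing down}

For $1\le j\le N$ we use the substitution
\begin{equation}\label{subst}
x_j=\zeta^m,\qquad x_i=\zeta^m\xi_i\quad(i\ne j).
\end{equation}

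\begin{prop}\label{down}
Let a datum in $\KK^N$, a chart $B$, and $m,\eta,A$ as above be given. Assume:
\begin{enumerate}
\item[(a)] For each $j$, the substitution \eqref{subst} gives the pull-back, under a germ $\psi:A\to B'$ as in Lemma \ref{ann}, of a family in $\C^{N-1}$ over $B'$. That family has models at all points $(\xi,0)$ with $|\xi_i|\le1$.
\item[(b)] If $\eta\ne0$, the balls $D(\eta^mx',\eta^m)$, $x'\in\C^N$, are good. If $\eta=0$, then $\delta(0)=0$.
\end{enumerate}
Then the datum is good at $0$.
\end{prop}

Put $\rho=|x|+|\eta|^m$. By (b), on $M$ we have
\begin{equation}\label{rho}
\br\rho\le C\br\delta\br s^C.
\end{equation}
We first need a weighted Dolbeault lemma. For $c\in\frac1m\mathbb Z$, consider forms $u=\sum u_Id\bar x_I$ on a ball about $0\in\C^N$, punctured if $\eta=0$, with the norms
\begin{equation}\label{wnorm}
\sup\,\br\rho^{-\kappa}\rho^{|I|+|\alpha|-c}\,|\partial^\alpha u_I|,\qquad\kappa=(\eps,K),\ \eps<1/m .
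\end{equation}
The operator $\db$ is bounded for these norms.

\begin{lemma}\label{wdolb}
For $c>N$ there is a linear map $h$ of degree $-1$, from the ball to a smaller one and independent of $s$, such that $1-[\db,h]$ takes values in holomorphic functions. It is bounded for \eqref{wnorm}, uniformly in $\eta$, if $K$ is increased by one.
\end{lemma}

\begin{proof}
Let $Ju$ be the sum of the terms $x^\nu\bar x^{\nu'}d\bar x_I$ of the Taylor series of $u$ at $0$ whose weight $|\nu|+|\nu'|+|I|$ is less than $c$. This is a bounded projection commuting with $\db$. On its image we use the Euler homotopy in $\bar x$, which preserves the weight.

On $\ker J$ we use $(1-J)h^0$, with $h^0$ as in Lemma \ref{dolb}. By Taylor's formula, the norms \eqref{wnorm} on $\ker J$ are controlled by those with $|I|+|\alpha|\ge c$. So it suffices to bound these norms of $h^0u$.

Let $k$ be an entry of the Bochner--Martinelli kernel, which is homogeneous of degree $1-2N$. Let $v=\partial^\beta u_I$ with $|\beta|+|I|=\lceil c\rceil$. Then $|\partial^\alpha v|\le C\rho^{-\theta-|\alpha|}\log^K\br\rho$, where $\theta=\lceil c\rceil-c+\eps<1$. Hence $k*v$ is bounded. To estimate $i\ge1$ derivatives of $k*v$ at $x$, cut $v$ off at distance $\rho(x)/2$ from $x$. Differentiate $v$ in the near part and $k$ in the far part. This gives the required bound $C\rho^{1-i-\theta}\log^{K+1}\br\rho$.
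\end{proof}

\noindent\emph{Proof of Proposition \ref{down}.}

\medskip\noindent\emph{Step 1: Local models on the blow-up.}
Let $\tilde Z$ be the quotient of
$$\{(x',\zeta,\zeta',s)\in\C^N\times A\mid(x',\zeta')\ne0\}$$
by $\C^*$ acting with weights $(m,-1,1,0)$, regarded as a space with orbifold charts. If $\eta=0$, omit $\zeta'$. The map $x=\zeta^mx'$ from $\tilde Z$ to $Z$ is proper, and it is an isomorphism outside the centre $\{x=\eta=0\}$. There are $N$ \emph{outer} charts $\C^{N-1}\times A$, given by \eqref{subst}, each with an action of the $m$-th roots of unity. If $\eta\ne0$ there is also the \emph{inner} chart $x=\eta^mx'$.

Put $\tilde g=\rho^{-2}|dx|^2+\gamma$. It is comparable to $|d\xi|^2+|d\zeta/\zeta|^2+\gamma$ on bounded parts of the outer charts, and to $|dx'|^2+\gamma$ on bounded parts of the inner chart. Define $\tilde\cL$ like $\cL$, using $\tilde g$, and define $\tilde\cE$ by the norms \eqref{wnorm} with $c=0$.

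We use the notions of Section 2 on $\tilde Z$, with $\tilde\cE$ in the definition of a model, and with two conventions. First, operators must have \emph{finite propagation}: the output at $\rho=\rho_0$ depends only on the input where $\rho/\rho_0\in[1/C,C]$. Second, an improving operator may lose a factor $\br\rho^{\kappa'}$ in addition to $\br s^{\kappa'}$.

The complex $\tilde\cE_{\log}$ is a fine resolution of $\cO_{\tilde Z}$. In an outer chart, smoothing in $\xi$ and $\log\zeta$ as in Lemma \ref{dolb} reduces this to the same statement for $\mathcal A$. That follows by passing to a toric resolution of $A$, since normal toric varieties have rational singularities.

We claim that, after refining $B$, the complex $\tilde\cL$ has models at all points over $0\in Z$. Consider an outer chart. By (a) and Lemma \ref{stretch} we have a model $F$ and operators \eqref{equiv} over the base $A^*$, with bounds $(\br\rho\br s)^{\kappa'}$. We regard them over $B^*$, using $\Omega^n_{M/B}=\Omega^{n-1}_{M/A}\otimes d\zeta/\zeta$ and integrating the squared norms over the annuli against $|d\zeta/\zeta|^2$. This turns $\cL$ into $\tilde\cL$. It turns $\cE$ into the complex $\cE'$ of forms which are smooth in $\xi$ and square integrable in $\zeta$ with weights $\br\rho^{-\kappa}$.

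The bounds persist by \eqref{rho}. The identities hold over $S$ because they hold over $S\times_BA^*$. Convergence is preserved by dominated convergence, since a convergent sequence converges in norm once $K$ is increased and the domain is slightly shrunk. Finally, $\tilde\cE\to\cE'$ is an equivalence, by smoothing in $\log\zeta$ at fixed $s$. All these operators have finite propagation. So $F$ is a model of $\tilde\cL$.

The points over $0$ not yet covered form a compact subset of the inner chart. There the claim follows from (b), on a common refinement of finitely many charts.

\medskip\noindent\emph{Step 2: A global model.}
By Step 1, $\tilde\cL_{\log}$ is a perfect complex near the fibre over $0$. For $c\in\frac1m\mathbb Z$ let $\cO(c)$ be the line bundle generated by $\zeta^{mc}$, whose sections are the holomorphic functions of size $O(\rho^c)$. The coarse space of $\tilde Z$ is the blow-up of $(x,\eta^m)$, the bundle $\cO(1)$ is relatively ample on it, and the stabilizers act faithfully on $\cO(1/m)$. By Theorems A and B for projective morphisms \cite{GR}, $\tilde\cL_{\log}$ can therefore be resolved to the left by finite sums of bundles $\cO(c)$.

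Stopping in degree $-k$ gives a finite complex $F$ and a triangle
$$Q[k]\to F\to\tilde\cL_{\log}\to Q[k+1].$$
For large $k$ the sheaf $Q$ is locally free, and the last arrow vanishes since the cohomological dimension is finite. So $F\simeq\tilde\cL_{\log}\oplus Q[k]$.

The sections $x_1^e,\dots,x_N^e,\eta^{me}$ of $\cO(e)$ have no common zero, so their Koszul complex is a right resolution of $\cO$. After tensoring $F$ with it, for large $e$, all summands $\cO(c)$ of $F$ have $c$ as large as we wish, while the degrees stay in a fixed range. Put $\tilde\cL'=\tilde\cE\otimes Q[k]$. As the target is fine, the isomorphism is given by a chain map
$$\iota:F\to\tilde\cL_{\log}\oplus\tilde\cL'_{\log}.$$
By Lemma \ref{intr}, $\iota:\tilde\cE\otimes F\to\tilde\cL\oplus\tilde\cL'$ is an equivalence at every point near the fibre. (In the outer charts, average the operators over the group.)

Now let $W$ be a small neighbourhood of a point of the centre, with preimage $\tilde W$. Consider pairs $(P,[\db,P])$ of operators from the cone of $\iota$ on $\tilde W$ to the same cone on a variable open subset of $\tilde W$. They form a bounded complex of fine sheaves. It is exact, since a closed $P$ equals $[\db,hP]$ for a local contraction $h$. So the identity is exact near the compact fibre. The primitive is obtained by a partition of unity from finitely many operators $hP$, so its $\tilde\cL$--valued components are improving. Thus we have operators \eqref{equiv} from $\tilde W$ to the preimage of a smaller neighbourhood $W'$.

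\medskip\noindent\emph{Step 3: Return to the metric $g$.}
The \emph{vertical degree} in $\tilde\cE\otimes F$ is the degree in $F$ plus the number of factors $d\bar x_i$. Let $\cN$ be this complex with new norms: a form $u$ of vertical degree $q$ is given the old norms of $\rho^{-q}u$. Let $\cL'$ arise from $\tilde\cL'$ in the same way. We claim that
\begin{equation}\label{N}
\iota:\cN\to\cL\oplus\cL'
\end{equation}
is an equivalence at the points of the centre.

On a shell $\rho\approx\rho_0$ we have $g\approx\rho_0^2(\tilde g+\rho_0^{-2}\gamma)$. Hence, in total degree $i$, the norms of $\cL$, $\cL'$ and $\cN$ are $\rho_0^{-i}$ times the old norms formed with the base metric $\rho_0^{-2}\gamma$. By Lemma \ref{stretch} and finite propagation, an operator of degree $0$ keeps its bound on each shell, and an operator of degree $-1$ gains a factor $\rho_0$.

In degree $0$, summation over the shells costs a power of $\log\br\rho$, which is harmless by \eqref{rho}. In degree $-1$, the factor $\rho_0$ absorbs both this and the loss $\br\rho^{\kappa'}$. So the homotopy is improving in the sense of Definition \ref{op}. The identities \eqref{equiv} persist, because they can be checked after cutting off to finitely many shells. This proves the claim.

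\medskip\noindent\emph{Step 4: Passage to holomorphic sections.}
Let $\cE_j$ be the complex of $F$--valued forms in $d\bar x$ on a ball about $0$, with the norms of $\rho^{-j}u$ in $\tilde\cE\otimes F$ and the vertical differential $d=\db_x+\partial_F$. Let $\cH_j\subset\cE_j$ consist of the holomorphic sections of $F$. Superscripts denote the vertical degree, so
$$\cN=\Lambda\otimes\bigoplus\nolimits_q\cE^q_q.$$
We may assume $c+j>N$ for all summands $\cO(c)$ and all $j$ that occur. Lemma \ref{wdolb} gives a homotopy $h$ on each summand of $\cE_j$. The finite perturbation series $h_j=h(1+\partial_Fh)^{-1}$ is bounded on $\cE_j$ and holomorphic in $s$, and it satisfies
$$P_j:=1-[d,h_j]\ \text{ maps }\cE_j\text{ to }\cH_j,\qquad h_j=0\ \text{ on }\cH_j .$$
In degree $q$ put $\hat h=h_{q-1}\,d\,h_q$. It maps $\cE^q_q$ to $\cE^{q-1}_{q-1}$. The exponent of $\br\rho$ in the output is independent of $\kappa$, because $h_{q-1}$ is applied to a form with a spare factor $\rho$. On forms $u\in\cE_q^q$ with $du\in\cE^{q+1}_{q+1}$ we have $d\hat h=(1-P_{q-1})dh_q$ and $\hat hd=h_qd$. Therefore
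\begin{equation}\label{pi0}
1-[d,\hat h]=\pi_0:=P_q+dP_{q-1}h_q .
\end{equation}
The values of $\pi_0$ lie in $\cH^q_q+d\cH^{q-1}_{q-1}$. We shall correct it so that it maps boundedly to the complex
$$\cG^q=\{u\in\cH^q_q\mid du\in\cH^{q+1}_{q+1}\},$$
equipped with the graph norm.

A summand of $\cH_j$ has the basis consisting of the $x^\nu$ with $|\nu|\ge c+j$ and, if $\eta\ne0$, of the $x^\nu\eta^{m(c+j-|\nu|)}$ with $|\nu|<c+j$. So on $\cH^q_q$ we can write $d=d'+\beta$, where $d'$ is bounded into $\cH^{q+1}_{q+1}$ and $\beta$ is a finite matrix over $\KK$. If $\eta\ne0$, then $\beta u$ is a Taylor polynomial of $du$ of sufficiently high order, written in the basis of $\cH_{q+1}$. If $\eta=0$, it consists of the Taylor terms of $du$ which do not belong to $\cH_{q+1}$.

Bring $\beta$ to Smith normal form over the valuation ring, say $\beta e_i=\beta_if_i$. Call $i$ \emph{large} if $\beta_i$ is not finite (for $\eta\ne0$), or if $\beta_i\ne0$ (for $\eta=0$). Refine the chart by Lemma \ref{chart}, applied to the non-zero $\beta_i^{\pm1}$ and to the entries of the changes of basis and their inverses. Everything constructed so far pulls back. Then $\cG^q$ arises from $\cH^q_q$ by replacing $e_i$, for large $i$, by $e_i/\beta_i$ if $\eta\neq0$, and by omitting it if $\eta=0$.

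Define $\Theta f_i=e_i/\beta_i$ for large $i$. Let $\Theta$ vanish on the other $f_i$ and on the remaining Taylor terms. Then $\Theta d$ is the projection onto the span of the large $e_i$. Hence the following maps are bounded:
$$\Theta:\cH^q_q\to\cG^{q-1},\qquad\Theta d:\cH^q_q\to\cH^q_q,\qquad1-\Theta d:\cH_q^q\to\cG^q .$$
So $\Pi=1-[d,\Theta]$ maps $\cH^q_q$ boundedly to $\cG^q$, and it commutes with $d$. By \eqref{pi0}, both $\Pi\pi_0:\cN\to\Lambda\otimes\cG$ and $\Theta\pi_0:\cN\to\cN$ are bounded, and
\begin{equation}\label{final}
1-\Pi\pi_0=[d,\hat h+\Theta\pi_0]\ \text{ on }\cN,\qquad1-\Pi\pi_0=[d,\Theta]\ \text{ on }\cG .
\end{equation}

These maps are holomorphic on $B^*$, so \eqref{final} also holds with the total differential, over any $S$. Here one should note that if $u$ and $\db u$ lie in $\cN$, then $du=\db u-\db_Su$ is a distribution on $S$ with values in $\cN$. So \eqref{pi0} applies also when $\eta=0$.

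On holomorphic sections the norms for different $\kappa$ agree up to factors $\br s^{\kappa'}$. Thus the output of $\hat h+\Theta\pi_0$ has a fixed logarithmic exponent, and its composition with $\iota$ is improving. Together with \eqref{N}, this shows that $\Lambda\otimes\cG\to\cL\oplus\cL'$ is an equivalence at the points of the centre.

\medskip\noindent\emph{Step 5: A free resolution.}
The holomorphic sections of $\cG$ form a complex of coherent sheaves on $Z$, equal to $F$ outside the centre. Each $\cG^q$ lies between a free module and its product with a power of the ideal $(x)$. The quotient by the latter is free of finite rank over $\cO_B$, and the $x_i$ act on it as commuting nilpotent matrices. Over the valuation ring, hence after a further refinement, these matrices are strictly triangular.

So $\cG$ is built from $\cO_Z$ and $\cO_Z/(x)$ by finitely many cones and short exact sequences with bounded $\cO_B$--linear splittings. The Koszul resolution of $\cO_Z/(x)$ is an equivalence, by division. Hence a finite free resolution $G\to\cG$ induces an equivalence $\cH\otimes G\to\Lambda\otimes\cG$. Outside the centre $G$ is a model by Step 2. Thus $G$ is a model of $\cL\oplus\cL'$ at $0$, and Lemma \ref{intr} completes the proof.\qed

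\begin{remark}
If $\eta=0$, a section of $\cG$ that vanishes exactly to the lowest admissible order is mapped to a form which is square integrable only up to a power of $\log\br\delta$. Whether it has a square integrable representative depends on the logarithmic factors that \eqref{bound} ignores. This is why we do not reach $c=0$ in Theorem \ref{main}.
\end{remark}

\section{Complex algebraic varieties}

\begin{prop}\label{all}
For every $\Gamma$ and every datum in $\KK^N$, all balls are good.
\end{prop}

\begin{proof}
We use induction on $N$. For $N=0$, either $M$ is empty or Lemma \ref{smooth} applies. Let $N\ge1$ and suppose that some ball is not good. By Zorn's lemma there is a maximal chain of such balls. By spherical completeness its members have a common point, which we take as the origin.

Order $\Gamma'=\Gamma\oplus\Q\vartheta$ so that $t=\tau^\vartheta$ lies immediately below the radii of the chain. That is, $t\ll R$ for each of these radii $R$, and $y\ll t$ whenever $y\in\KK$ satisfies $y\ll R$ for all of them.

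For each $j$ substitute $x_j=t$, $x_i=t\xi_i$. Since $t$ is transcendental over $\KK$, generic smoothness shows that this gives a datum in $\KK'^{N-1}$. By induction it is good at every $\xi\in\C^{N-1}$. By compactness, a single chart $B'$ in $\KK'$ serves for all $j$ and all $|\xi_i|\le1$.

Apply Lemma \ref{ann} to the coefficients of these data, which lie in $\KK[t]$. Since $t\ll R_0$, the chain has a member $D(0,R)$ with $0<R\le R_0$. The datum rescaled by $R$ then satisfies hypothesis (a) of Proposition \ref{down}, with $\eta^m=R'/R$.

If $R'\ne0$, the balls $D(R'x',R')$, $x'\in\C^N$, are properly contained in every member of the chain. By maximality they are good, so (b) holds. If $R'=0$ and $\delta(0)=0$, then (b) holds as well. In both cases $D(0,R)$ is good, a contradiction. If $R'=0$ and $\delta(0)\ne0$, the chain has arbitrarily small radii, which contradicts Lemma \ref{smooth}.
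\end{proof}

\noindent\emph{Proof of Theorem \ref{param}.}
In an affine chart let $f$ generate the ideal of $V$, and let $\delta$ be the polynomials defining $r$. The bundle $E=\Lambda^{n-p}TM\subset\Lambda^{n-p}\C^N$ is the kernel of contraction with $df$, and $\Omega^p_M=\Omega^n_M\otimes E$ isometrically. This is a datum over $\KK=\C$, where the only chart is a point. By Proposition \ref{all} it has a model at every point. As $\cL_{\log}$ is the complex of part 2, that part follows from Lemma \ref{intr}.

For part 1, cover $V$ by finitely many sets $W_i'$ with operators $\iota_i,\pi_i,h_i$ as in \eqref{equiv}. Choose smooth functions $\chi_i$ on $\CP^N$, supported in $W'_i$, with $\prod(1-\chi_i)=0$ on $V$. Put
$$T_i=1-[\db,\chi_ih_i]=(1-\chi_i)+\bigl(\chi_i\iota_i\pi_i-\db\chi_i\wedge h_i\bigr).$$
The operators $\chi_ih_i$ and the last bracket are improving. So they map $L_{a+\eps}$ boundedly to $|\log r|^KL_a$, for some $\eps>0$ and $K$. The same is then true of
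$$T=T_1\cdots T_k,\qquad H=\sum_iT_1\cdots T_{i-1}\chi_ih_i,$$
and $1-T=[\db,H]$.\qed

\medskip\noindent\emph{Proof of Theorem \ref{main}.}
Let $\Sigma$ be the union of the intervals $(a,a+\eps)$ given by Theorem \ref{param}, with $\eps$ chosen to work for all $p$. Let $c$ lie in one of them, choose $0<\theta<\min(c-a,\,a+\eps-c)$, and write $\|\cdot\|$ for the norm of $L_c$. Then
$$\|r^{-\theta}Hu\|+\|r^{-\theta}Tu\|\le C\|r^\theta u\| .$$
For $u$ in the domains of $\db_{\max}$ and of its adjoint we obtain
$$\|u\|^2=(Tu+H\db u,u)+(Hu,\db_{\max}^*u)\le C\|r^\theta u\|\bigl(\|u\|+\|\db u\|+\|\db^*_{\max}u\|\bigr).$$
This takes the place of the Hardy inequality used in \cite{GL}.

Let $u$ lie in the spectral subspace of $[0,\lambda]$, $\lambda\ge2$. Then $\|u\|\le C\sqrt\lambda\,\|r^\theta u\|$. With $r_0^\theta=1/(2C\sqrt\lambda)$ this gives
\begin{equation}\label{inner}
\|u\|\le2C\sqrt\lambda\,\|u\|_{\{r\ge r_0\}} .
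\end{equation}
By \L ojasiewicz's inequality, $\{r\ge r_0\}$ is covered by $r_0^{-C}$ coordinate cubes of side $r_0^C$ such that, on the doubled cubes, the rescaled metric and weight have uniformly bounded geometry. Subdivide these into cubes of side $\lambda^{-C'}$. Suppose that the coefficients of $u$ have mean zero on every small cube. If $C'$ is large, the inequalities of Poincar\'e and G\aa rding bound the right side of \eqref{inner} by $\|u\|/2$, so $u=0$. Hence the dimension of the spectral subspace is at most a power of $\lambda$.

This proves discreteness and the trace class property. A Hilbert complex with discrete Laplacians has closed ranges and finite dimensional cohomology \cite{BL}. Finally, the pairing $\int_Mu\wedge v$ identifies the adjoint of the maximal complex $L^{p,\bullet}_c$ with the minimal complex $L^{n-p,n-\bullet}_{-c}$, so their Laplacians have the same spectra.\qed

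\medskip\noindent\emph{Proof of Corollary \ref{unw}.}
Apply Theorem \ref{param} with a rational $a$, and take $c\in(a,a+\eps_a)$. By Theorem \ref{main}, the closed forms $u\in L_a$ which are exact in $L_c$ form a closed subspace of finite codimension. For these, $u=\db w$ with $\|w\|_{L_c}\le C\|u\|_{L_a}$. Then
$$u=\db(Tw+Hu),\qquad Tw+Hu\in|\log r|^KL_a .$$
The first statement is the case $a=0$. The second follows by choosing $a<0$ close to $0$.\qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{Bei1} \textsc{F. Bei}: \emph{Degenerating Hermitian metrics and spectral geometry of the canonical bundle}. Adv. Math. \textbf{328} (2018), 750--800
\bibitem{Bei2} \textsc{F. Bei}: \emph{On the Laplace--Beltrami operator on compact complex spaces}. Trans. Amer. Math. Soc. \textbf{372} (2019), 8477--8505
\bibitem{BO} \textsc{P. Berthelot and A. Ogus}: \emph{Notes on Crystalline Cohomology}. Princeton University Press (1978)
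\bibitem{BL} \textsc{J. Br\"uning and M. Lesch}: \emph{Hilbert complexes}. J. Funct. Anal. \textbf{108} (1992), 88--132
\bibitem{BPS} \textsc{J. Br\"uning, N. Peyerimhoff and H. Schr\"oder}: \emph{The $\db$--operator on algebraic curves}. Commun. Math. Phys. \textbf{129} (1990), 525--534
\bibitem{Che} \textsc{J. Cheeger}: \emph{On the Hodge theory of Riemannian pseudomanifolds}. Proc. Symp. Pure Math. \textbf{36} (1980), 91--146
\bibitem{CGM} \textsc{J. Cheeger, M. Goresky and R. MacPherson}: \emph{$L^2$--cohomology and intersection homology of singular algebraic varieties}. Ann. of Math. Studies \textbf{102} (1982), 303--340
\bibitem{Del} \textsc{P. Deligne}: \emph{Th\'eorie de Hodge II}. Publ. Math. IH\'ES \textbf{40} (1971), 5--57
\bibitem{DMM} \textsc{L. van den Dries, A. Macintyre and D. Marker}: \emph{The elementary theory of restricted analytic fields with exponentiation}. Ann. of Math. \textbf{140} (1994), 183--205
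\bibitem{FOV1} \textsc{J. E. Forn\ae ss, N. \O vrelid and S. Vassiliadou}: \emph{Local $L^2$ results for $\db$: the isolated singularities case}. Internat. J. Math. \textbf{16} (2005), 387--418
\bibitem{FOV2} \textsc{J. E. Forn\ae ss, N. \O vrelid and S. Vassiliadou}: \emph{Semiglobal results for $\db$ on a complex space with arbitrary singularities}. Proc. Amer. Math. Soc. \textbf{133} (2005), 2377--2386
\bibitem{GR} \textsc{H. Grauert and R. Remmert}: \emph{Bilder und Urbilder analytischer Garben}. Ann. of Math. \textbf{68} (1958), 393--443
\bibitem{GL} \textsc{D. Grieser and M. Lesch}: \emph{On the $L^2$--Stokes theorem and Hodge theory for singular algebraic varieties}. Math. Nachr. \textbf{246/247} (2002), 68--82
\bibitem{Hal} \textsc{I. Halupczok}: \emph{Non-Archimedean Whitney stratifications}. Proc. London Math. Soc. \textbf{109} (2014), 1304--1362
\bibitem{HP} \textsc{M. Harris and D. H. Phong}: \emph{Cohomologie de Dolbeault \`a croissance logarithmique \`a l'infini}. C. R. Acad. Sci. Paris \textbf{302} (1986), 307--310
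\bibitem{Hir} \textsc{H. Hironaka}: \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}. Ann. of Math. \textbf{79} (1964), 109--326
\bibitem{LT} \textsc{P. Li and G. Tian}: \emph{On the heat kernel of the Bergmann metric on algebraic varieties}. J. Amer. Math. Soc. \textbf{8} (1995), 857--877
\bibitem{LR} \textsc{J.-M. Lion and J.-P. Rolin}: \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}. Ann. Inst. Fourier \textbf{47} (1997), 859--884
\bibitem{Mos} \textsc{T. Mostowski}: \emph{Lipschitz equisingularity}. Dissertationes Math. \textbf{243} (1985)
\bibitem{OR} \textsc{N. \O vrelid and J. Ruppenthal}: \emph{$L^2$--properties of the $\db$ and the $\db$--Neumann operator on spaces with isolated singularities}. Math. Ann. \textbf{359} (2014), 803--838
\bibitem{OV1} \textsc{N. \O vrelid and S. Vassiliadou}: \emph{Some $L^2$ results for $\db$ on projective varieties with general singularities}. Amer. J. Math. \textbf{131} (2009), 129--151
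\bibitem{OV2} \textsc{N. \O vrelid and S. Vassiliadou}: \emph{$L^2$--$\db$--cohomology groups of some singular complex spaces}. Invent. Math. \textbf{192} (2013), 413--458
\bibitem{PS1} \textsc{W. Pardon and M. Stern}: \emph{$L^2$--$\db$--cohomology of complex projective varieties}. J. Amer. Math. Soc. \textbf{4} (1991), 603--621
\bibitem{PS2} \textsc{W. Pardon and M. Stern}: \emph{Pure Hodge structure on the $L_2$--cohomology of varieties with isolated singularities}. J. reine angew. Math. \textbf{533} (2001), 55--80
\bibitem{Par} \textsc{A. Parusi\'nski}: \emph{Lipschitz stratification of subanalytic sets}. Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 661--696
\bibitem{Ran} \textsc{R. M. Range}: \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}. Springer (1986)
\bibitem{Rup} \textsc{J. Ruppenthal}: \emph{$L^2$--theory for the $\db$--operator on compact complex spaces}. Duke Math. J. \textbf{163} (2014), 2887--2934
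\end{thebibliography}
\end{document}
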